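\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\step}[1]{\medskip \noindent \underline{#1.\,}}

\title{Hardness of approximation of convex bodies by polytopes\\ with an arbitrary center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope $P$ approximates a convex body $K \subseteq \R^n$ within a factor $\lambda$ around a point $\xi \in K$ if
\[
  P \subseteq K-\xi \subseteq \lambda P.
\]
Huang and Rudelson showed that the factor $\lambda = cn/\log N$ may require $N$ vertices, or $N$ facets, when $\xi$ lies between the barycenter and the Santal\'o point of $K$.

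We give a short elementary proof in which $\xi$ can be any point of $K$. The body is the convex hull of Euclidean balls of dimension about $\log N$ lying in independent affine subspaces. The only tools are the pigeonhole principle and a comparison of the volumes of two balls. It follows that the known upper bound $O(n/\log N)$ for the Banach--Mazur distance to a polytope with $N$ vertices or facets is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The Banach--Mazur distance between convex bodies $K,L \subseteq \R^n$ is the quantity
\[
  d(K,L)= \inf \left\{ \mu \ge 1: \ L-x \subseteq T(K-y) \subseteq \mu (L-x)
  \ \text{ for some } x,y \in \R^n,\ T \in GL(n) \right\}.
\]
We are interested in how far a convex body can be from all polytopes with $N$ vertices, or with $N$ facets. Throughout, logarithms are natural and $C,c$ denote positive absolute constants.

Suppose for the moment that $n^2 \le N \le e^{cn}$. For centrally symmetric bodies the answer is $\sqrt{n/\log N}$ up to a logarithmic factor. The upper bound is due to Barvinok \cite{Barvinok}, and the Euclidean ball provides the lower one; see \cite[Lecture 2]{Ball}. Without symmetry, the available upper bound is much larger: for every convex body $K$ there is a polytope $P$ with at most $N$ vertices such that
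\begin{equation} \label{eq: upper}
  d(K,P) \le C \frac{n}{\log N}.
\end{equation}
See Brazitikos, Chasapis and Hioni \cite{BCH} and Nasz\'odi \cite{Naszodi} for a random construction around the barycenter, and Szarek \cite{Szarek} for a greedy one. By polarity, \eqref{eq: upper} holds for facets as well.

Earlier lower bounds of comparable size concern particular centers of homothety. Huang \cite{Huang} treated the center of the John ellipsoid. Huang and Rudelson \cite[Theorems 1.1 and 1.2]{HR} proved that for $Cn^2 \le N \le e^{n/C}$, the order $n/\log N$ cannot be improved if the center lies on the segment joining the barycenter and the Santal\'o point. Their body is built from a random quasi-orthogonal system, and its two centers are located by means of Gaussian concentration and the inequalities of Urysohn and Gr\"unbaum. They left open whether some other center could do better.

We prove their result using an explicit body for which all centers are bad, so that none of them has to be located.

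\begin{theor} \label{thm: main}
Assume that
\begin{equation} \label{eq: range}
  3 \le N \le \exp\left(\frac{n}{30}\right).
\end{equation}
There is a convex body $K \subseteq \R^n$ such that whenever a point $\xi \in K$ and a polytope $P$ satisfy
\begin{equation} \label{eq: sandwich}
  P \subseteq K-\xi \subseteq \frac{n}{30 \log N}\, P,
\end{equation}
the number of vertices of $P$ is at least $N$.
\end{theor}

The segment joining the barycenter and the Santal\'o point lies in $K$, so this contains \cite[Theorem 1.1]{HR}, with the constant $30$.

For facets, Huang and Rudelson pass to a second body and estimate the position of one more center. Here the same body works, and we obtain the following extension of \cite[Theorem 1.2]{HR}.

\begin{theor} \label{thm: dual}
Assume \eqref{eq: range}, and let $K$ be the body constructed for Theorem \ref{thm: main}. Whenever a point $\xi \in K$ and a polytope $P$ satisfy \eqref{eq: sandwich}, the number of facets of $P$ is at least $N$.
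\end{theor}

Since the center is arbitrary, these theorems also show that \eqref{eq: upper} is sharp, which settles the question left open in \cite{HR}.

\begin{cor} \label{cor: distance}
Assume \eqref{eq: range}, and let $K$ be the same body. If an $n$-dimensional polytope $L$ has fewer than $N$ vertices or fewer than $N$ facets, then $d(K,L) \ge \frac{n}{30 \log N}$.
\end{cor}

Two ideas are taken from \cite{HR}. One is that a face becomes hard to approximate when the center is close to the opposite supporting hyperplane. The other is to count vertices by testing them against tilted linear functionals; a related argument appears in \cite{Huang}. The new step is to give the body about $n/\log N$ such faces, arranged so that every point is badly placed for one of them. This is done with the classical join operation. Building examples from blocks of logarithmic dimension is a familiar device in the symmetric theory; see, for instance, the products of cross-polytopes in \cite{BBN}.

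\section{Notation and a standard tool}

We write $\norm{\cdot}$ for the Euclidean norm, $B_2^r$ and $S^{r-1}$ for the unit ball and the unit sphere of $\R^r$, and $[k]$ for $\{1,\dots,k\}$.

We need the well-known fact that it takes exponentially many caps of angular radius $\pi/3$ to cover the sphere. The proof below follows \cite[Lemma 2.2]{Ball}.

\begin{lemma}[Covering by caps] \label{lem: caps}
Let $v_1,\dots,v_M \in \R^r$. Suppose that for every $\theta \in S^{r-1}$ there is $\alpha \in [M]$ with
\[
  2 \langle v_\alpha, \theta \rangle > \norm{v_\alpha}.
\]
Then $M \ge e^{r/8}$.
\end{lemma}

\begin{proof}
Discard the zero vectors and normalize the others. For any $y \in B_2^r$ there is $\alpha$ with $\langle v_\alpha,y \rangle \ge \frac12 \norm{y}$, and then
\[
  \norm{y-\tfrac12 v_\alpha}^2 \le \norm{y}^2-\tfrac12 \norm{y}+\tfrac14 \le \tfrac34.
\]
Thus $B_2^r$ is covered by at most $M$ balls of radius $\sqrt{3/4}$. Comparing volumes gives $M \ge (4/3)^{r/2} \ge e^{r/8}$.
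\end{proof}

\section{Approximation with few vertices}

Fix $n$ and $N$ satisfying \eqref{eq: range}, and put
\[
  \lambda := \frac{n}{30 \log N} \ge 1.
\]
In terms of the polytope $Q:=P+\xi$, condition \eqref{eq: sandwich} reads
\begin{equation} \label{eq: affine}
  \xi+\frac{1}{\lambda}(K-\xi) \subseteq Q \subseteq K.
\end{equation}
This form is invariant under affine isomorphisms, so we are free to construct $K$ in an affine hyperplane of $\R^{n+1}$.

\subsection{Construction of the body}

Let $k:=\lfloor 3\lambda \rfloor$. Since $\log N \ge 1$, we have
\[
  k \big( \lceil 8 \log N \rceil+1 \big) \le 3\lambda \cdot 10 \log N = n.
\]
Hence we can choose integers $r_1,\dots,r_k$ with
\begin{equation} \label{eq: blocks}
  r_i \ge 8 \log N \quad \text{for all } i \in [k],
  \qquad \sum_{i=1}^k (r_i+1)=n+1.
\end{equation}
Split the coordinates of $y \in \R^{n+1}$ into $k$ blocks, and denote the $i$-th block by $\big(t_i(y),x_i(y)\big) \in \R \times \R^{r_i}$.

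\begin{defi}[Join of balls]
Let $H:=\big\{ y \in \R^{n+1}: \ \sum_{i=1}^k t_i(y)=1 \big\}$ and
\[
  K:=\big\{ y \in H: \ \norm{x_i(y)} \le t_i(y) \ \text{ for all } i \in [k] \big\}.
\]
\end{defi}

The set $K$ is compact and convex, and the point with all blocks equal to $(1/k,0)$ is interior to it in $H$. So $K$ is an $n$-dimensional convex body.

It helps to view each $t_i$ as a height on $K$, ranging from $0$ to $1$. The top face $K \cap \{t_i=1\}$ is a copy of $B_2^{r_i}$. The heights add up to $1$, so any center $\xi$ has $t_i(\xi) \le 1/k$ for some $i$. Shrinking towards $\xi$ by the factor $\lambda$ turns this top face into a ball of radius $1/\lambda$ at height about $1/\lambda$. At that height, $K$ itself has radius only about $1/\lambda$ in the directions of $x_i$. Thus \eqref{eq: affine} forces $Q$ to approximate an $r_i$-dimensional ball within a constant factor.

\subsection{Proof of Theorem \ref{thm: main}}

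The next lemma records the properties of the shrunken face. The third one is needed only for facets.

\begin{lemma}[Test points] \label{lem: test}
For every $\xi \in K$ there are an index $i \in [k]$ and an affine map $p: \R^{r_i} \to H$ such that for all $\theta \in S^{r_i-1}$,
\begin{enumerate}
  \item[(a)] $p(\theta) \in \xi+\frac{1}{\lambda}(K-\xi)$;
  \item[(b)] $2 \langle x_i(p(\theta)), \theta \rangle > t_i(p(\theta))$;
  \item[(c)] $p(2\theta) \notin K$.
\end{enumerate}
\end{lemma}

The lemma is verified in Section \ref{sec: key}. Let us first see how it gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\xi \in K$ and a polytope $Q$ satisfy \eqref{eq: affine}, and take $i$ and $p$ from Lemma \ref{lem: test}. Fix $\theta \in S^{r_i-1}$. By (a) and (b), the linear functional $y \mapsto 2\langle x_i(y),\theta \rangle-t_i(y)$ is positive at a point of $Q$. It is therefore positive at some vertex $w$ of $Q$. Since $w \in K$,
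\[
  2 \langle x_i(w),\theta \rangle > t_i(w) \ge \norm{x_i(w)}.
\]
So Lemma \ref{lem: caps} applies to the vectors $x_i(w)$, where $w$ runs over the vertices of $Q$. By \eqref{eq: blocks}, there are at least $e^{r_i/8} \ge N$ vertices.
\end{proof}

\section{Proof of the key lemma} \label{sec: key}

\begin{proof}[Proof of Lemma \ref{lem: test}]
We parametrize the shrunken face and compute its $i$-th block.

\step{1. Choice of the block}
Since $\sum_{i=1}^k t_i(\xi)=1$, there is $i$ with $t_i(\xi) \le 1/k$. Put $\delta:=(\lambda-1)t_i(\xi)$ and $z:=(\lambda-1)x_i(\xi)$. As $\xi \in K$ and $k>3\lambda-1$,
\[
  \norm{z} \le \delta \le \frac{\lambda-1}{k} < \frac13.
\]

\step{2. Definition of the map}
For $u \in \R^{r_i}$, let $y_u \in H$ be the point whose $i$-th block is $(1,u)$ and whose other blocks vanish. Set
\[
  p(u):=\xi+\frac{1}{\lambda}(y_u-\xi),
  \qquad \text{so that} \qquad
  t_i(p(u))=\frac{1+\delta}{\lambda}, \quad x_i(p(u))=\frac{u+z}{\lambda}.
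\]

\step{3. Verification}
Let $\norm{\theta}=1$. Then $y_\theta \in K$, which gives (a). Since $\delta<1/3$,
\[
  2\langle \theta+z,\theta \rangle \ge 2-2\delta > 1+\delta
  \qquad \text{and} \qquad
  \norm{2\theta+z} \ge 2-\delta > 1+\delta.
\]
After division by $\lambda$, the first inequality is (b). The second becomes $\norm{x_i(p(2\theta))}>t_i(p(2\theta))$, which gives (c).
\end{proof}

\section{Approximation with few facets}

This time we apply Lemma \ref{lem: caps} to the facet inequalities, restricted to the image of $p$.

\begin{proof}[Proof of Theorem \ref{thm: dual}]
Let $\xi \in K$ and a polytope $Q$ with $M$ facets satisfy \eqref{eq: affine}. Then $Q$ is $n$-dimensional, so
\[
  Q=\{ y \in H: \ \ell_\alpha(y) \le 0 \ \text{ for all } \alpha \in [M] \}
\]
for some affine functions $\ell_\alpha$ on $H$. Take $i$ and $p$ from Lemma \ref{lem: test}, and write
\[
  \ell_\alpha(p(u))=\langle v_\alpha,u \rangle-b_\alpha, \qquad u \in \R^{r_i}.
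\]
By (a), $p(\theta) \in Q$ for all unit vectors $\theta$, and hence $\norm{v_\alpha} \le b_\alpha$ for all $\alpha$. By (c), $p(2\theta) \notin Q$, so for every unit vector $\theta$ there is $\alpha$ with
\[
  2\langle v_\alpha,\theta \rangle > b_\alpha \ge \norm{v_\alpha}.
\]
Lemma \ref{lem: caps} and \eqref{eq: blocks} give $M \ge e^{r_i/8} \ge N$.
\end{proof}

To pass to the Banach--Mazur distance, it remains to check that the center of homothety always belongs to $K$.

\begin{proof}[Proof of Corollary \ref{cor: distance}]
Suppose that $d(K,L)<\lambda$. Then $P \subseteq K-\xi \subseteq \mu P$ for some invertible affine image $P$ of $L$, some $\xi \in \R^n$ and some $\mu \in [1,\lambda)$. The body $K$ has a ball of dimension $r_1 \ge 2$ as a face, so it is not a polytope, and thus $\mu>1$. Iterating the inclusion $\mu^{-1}P \subseteq P$ and using that $P$ is closed, we get $0 \in P$. Therefore $\xi \in K$ and $\mu P \subseteq \lambda P$, so \eqref{eq: sandwich} holds. By Theorems \ref{thm: main} and \ref{thm: dual}, the polytope $P$, and with it $L$, has at least $N$ vertices and at least $N$ facets.
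\end{proof}

\end{document}
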